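\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\V}{\mathbb{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\Hs}{\mathbf{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\mom}[1]{|\!|\!| #1 |\!|\!|}
\newcommand{\rootSA}{\texttt{ROOT-SA}}

\title{A short proof of the operator defect bound for\\
variance-reduced stochastic approximation in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mou, Khamaru, Wainwright, Bartlett and Jordan bounded the operator defect of
\rootSA, a variance-reduced method for contractive fixed-point problems in a
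Banach space, by the Gaussian complexity of the noise at the solution. Their
proof is a multi-stage bootstrap over high-probability events. We give a direct
proof. A single moment of the iterates satisfies deterministic convolution
inequalities in time, and these show that the quantity of interest is at most
the desired bound plus half of itself. The argument covers the whole range of
stepsizes, permits a shorter burn-in, and removes every factor of $\log n$.
\end{abstract}

\section{Introduction}

Let $(\V,\|\cdot\|)$ be a separable Banach space and let $\h:\V\to\V$ be a
contraction. This paper concerns the estimation of the solution of
\[
\theta^*=\h(\theta^*)
\]
from $n$ independent random operators with mean $\h$. Even with $\theta^*$
known, the sample mean of these operators at $\theta^*$ would be off by about
$\|W\|/\sqrt n$, where $W$ is a Gaussian element with the covariance of the
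noise. The main theorem of Mou et al.~\cite[Theorem 1]{MKWBJ} shows that the
\rootSA{} algorithm brings the \emph{operator defect}
$\|\h(\theta_n)-\theta_n\|$ down to this level, in any norm and with no factor
of the effective horizon in the leading term.

The obstacle to such a result is feedback. The defect is governed by a
martingale whose increments depend on earlier defects and earlier steps. The
original proof starts from an exponentially large bound and improves it in many
rounds. Each round conditions on the previous bound, expands the recursion over
a window, and takes a union bound over time. Further rounds then repair the
higher-order terms.

We replace this scheme with three steps.
\begin{itemize}[leftmargin=*]
\item We measure every random vector in $L^p$ with $p=2+\log(1/\delta)$, where
$\delta$ is the failure probability. One inequality then bounds all weighted
sums of the noise. No conditioning or union bound is needed.
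\item We subtract a filtered copy of the noise from the steps. What remains
contracts, so Young's convolution inequality bounds the steps in terms of the
defects. The same calculation works in $\ell^2$ and $\ell^\infty$ over time,
and no rate of decay has to be guessed.
\item We substitute these two bounds into the defining identity of the
algorithm, and solve one scalar inequality.
\end{itemize}
No lemma of~\cite{MKWBJ} is used. Beyond elementary inequalities, we rely only
on standard generic chaining results for a sum of \emph{independent} vectors,
as the original proof also does.

One point in the original statement needs repair. It measures entropy in a
pseudo-metric $\rho_n$ that changes when the problem is rescaled, and it fails
on sufficiently small scales. Our theorem includes the necessary allowance;
Section~\ref{sec:metric} explains when this allowance vanishes.

\subsection{Related work}

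We know of no other proof of the theorem. The ideas that we borrow are as
follows.

\paragraph{Variance-reduced stochastic approximation:}
\rootSA{} extends the \texttt{ROOT-SGD} method of Li et al.~\cite{LMWJ}. The
martingale identity~\eqref{eq:identity} comes from these two papers. The
recursion~\eqref{eq:recursion}, and the splitting of the noise into its value
at $\theta^*$ and a remainder, appear in~\cite{MKWBJ}. More recently,
Diakonikolas~\cite{Dia} obtained high-probability defect bounds under weaker
noise assumptions. They concern a different algorithm and are not stated in
terms of $W$.

\paragraph{Non-asymptotic analysis in general norms:}
Subtracting filtered noise from an iteration is an old device; see
Tsitsiklis~\cite{Tsi}, Wainwright~\cite{Wai}, and Bravo and
Cominetti~\cite{BC}. The work closest in aim to ours is that of
Chandak~\cite{Cha}, who uses this device to avoid the bootstrap of Chen et
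al.~\cite{CMZ} for ordinary stochastic approximation. His concentration proof
inducts on good events and sums their failure probabilities. We apply the
device to the rescaled steps rather than the iterates, and have no events to
track. Deriving tail bounds from high moments is common in linear stochastic
approximation~\cite{DMNS}. Closing a feedback loop in sequence norms is the
small-gain method of Zames~\cite{Zam}, used in optimization by Nedi\'c et
al.~\cite{NOSU}.

\paragraph{Moment inequalities:}
Our bound for independent sums follows the route of~\cite{MKWBJ}, shortened by
Dirksen's moment form of generic chaining~\cite{Dir}. Our martingale bound
combines Dudley's chaining with the known smoothness inequality for
$\ell_q$-valued martingales~\cite{Pis,JN,Nao}, whose short proof we include.

\paragraph{Notation:}
The unit balls of $\V$ and its dual $\V^*$ are $\ball$ and $\ball^*$, and
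$\|\cdot\|_*$ is the dual norm. For a finite real sequence $a$, we write
$|a|_q$ for its $\ell^q$ norm. Products of sequences are entrywise. The letter
$c$ denotes a universal constant that may change between occurrences.

\section{Problem set-up and the \rootSA{} algorithm}

\subsection{Problem formulation}

We observe i.i.d.\ random operators $\Hs_1,\Hs_2,\ldots$ on $\V$ with
$\E\Hs_t(\theta)=\h(\theta)$, and write $\eps_t:=\Hs_t-\h$ for the noise.

\paragraph{Assumptions}
\begin{enumerate}[label=(A\arabic*)]
\item The operator $\h$ is $\gamma$-Lipschitz for some $\gamma\in[0,1)$.
\item Almost surely, $\Hs_t$ is $L$-Lipschitz.
\item Almost surely, $\|\eps_t(\theta^*)\|\le b_*$.
\end{enumerate}
Put $\mu:=1-\gamma$ and $g(\theta):=\h(\theta)-\theta$. By (A1) and the
triangle inequality,
\begin{equation}\label{eq:errorbound}
\|\theta-\theta^*\|\le\|g(\theta)\|/\mu .
\end{equation}
By (A2), the mean $\h$ is $L$-Lipschitz, so $\eps_t$ is $2L$-Lipschitz.

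\subsection{The \rootSA{} algorithm}

The inputs are a point $\theta_0\in\V$, a stepsize $\alpha$, and an integer
burn-in length $B\ge2$. The algorithm keeps $\theta_t=\theta_0$ for $t\le B$
and sets $v_B=\frac1B\sum_{t=1}^B\{\Hs_t(\theta_0)-\theta_0\}$. For $t>B$, it
computes
\begin{equation}\label{eq:alg}
v_t=\Hs_t(\theta_{t-1})-\theta_{t-1}
+\tfrac{t-1}{t}\big\{v_{t-1}-\Hs_t(\theta_{t-2})+\theta_{t-2}\big\},
\qquad
\theta_t=\theta_{t-1}+\alpha v_t .
\end{equation}

\section{Main result}

Fix a set $\Gamma$ with $\mathrm{conv}(\Gamma)=\ball^*$. Let $W$ be a centered
Gaussian element of $\V$ with the covariance of $\eps_1(\theta^*)$, and put
$\sigma^2:=\sup_{u\in\Gamma}\E\ip{u}{W}^2$.

Entropy is measured in a semi-norm $\rho\le\|\cdot\|_*$ on $\V^*$. We call
$\rho$ \emph{compatible with slack $\eta\ge0$} if, almost surely, every vector
$X$ of the form $\eps_t(\theta)$ or $\eps_t(\theta)-\eps_t(\theta')$ satisfies
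\begin{equation}\label{eq:compatible}
|\ip{u}{X}|\le(\|X\|+\eta)\,\rho(u)\qquad\text{for all }u\in\V^*.
\end{equation}
The dual norm is always compatible with $\eta=0$, and this case is enough for a
first reading. With $\mathcal N(s)$ the covering number of $(\Gamma,\rho)$ at
radius $s$, define the Dudley integrals
\[
\J_q:=\int_0^\infty[\log\mathcal N(s)]^{1/q}\,ds,\qquad q\in\{1,2\},
\]
which we take to be finite.

\subsection{Upper bound on the operator defect}

\begin{theorem}\label{thm:main}
There are universal constants $c_0$ and $c$ with the following property.
Assume (A1)--(A3), and let $\rho$ be compatible with slack $\eta$. Given
$\delta\in(0,1)$, put $p:=2+\log(1/\delta)$ and suppose that
\begin{equation}\label{eq:tuning}
0<\alpha\le\min\Big\{1,\frac{\mu^2}{c_0L^2\J_2^2\,p}\Big\},\qquad
B\ge\frac{64}{\mu\alpha},\qquad
n\ge\max\Big\{B,\frac1{\mu^2\alpha}\Big\}.
\end{equation}
Then, with probability at least $1-\delta$,
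\begin{equation}\label{eq:main}
\|\h(\theta_n)-\theta_n\|\le
\frac{c}{\sqrt n}\Big\{\E\|W\|+\sigma\sqrt{\log(1/\delta)}\Big\}
+\frac{cB}{n}\|\h(\theta_0)-\theta_0\|+\mathcal H_n,
\end{equation}
where
\[
\mathcal H_n:=\frac{c\,(b_*+\eta)}{\mu}
\Big[\frac1n+\frac{\alpha L\J_2\sqrt p}{\sqrt n}\Big]
\big\{\J_1+\log(1/\delta)\big\}+c\,\eta\,\J_2\sqrt{pn}.
\]
\end{theorem}
\noindent The proof is in Section~\ref{sec:proof}.

\subsection{Stepsizes and higher-order term}

Write $\ell:=\log(n/\delta)$. For a large constant $c$, Theorem~1
of~\cite{MKWBJ} assumes
\begin{equation}\label{eq:original}
\alpha\le\frac{\mu^2}{cL^2\J_2^2\,\ell},\qquad
B=\frac{c\,\ell}{\mu^2\alpha},\qquad n\ge2B,
\end{equation}
and its proof tacitly takes $\alpha\le1$. Its conclusion is~\eqref{eq:main}
with $\eta=0$ and with $\ell$ in place of $\sqrt p$. Since $n\ge4$, we have
$\sqrt p\le p\le2\ell$. Hence~\eqref{eq:original} implies~\eqref{eq:tuning},
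and for $\eta=0$ our bound implies the original one. In addition, the burn-in
may be shortened by a factor of order $\ell/\mu$.

\subsection{The choice of pseudo-metric}\label{sec:metric}

Besides the dual norm, Mou et al.\ use
$\rho_n(u):=\sup_{X\in n\Omega\cap\ball}\ip uX$. In their proofs, $\Omega$ is a
symmetric convex set containing all values of the noise. Every vector $X$
in~\eqref{eq:compatible} lies in $2\Omega$, so
$X/(\|X\|+2/n)\in n\Omega\cap\ball$. Thus $\rho_n$ is always compatible with
$\eta=2/n$. If $\Omega$ is a subspace, it is compatible with $\eta=0$.

For general $\Omega$, the slack cannot simply be dropped:
Appendix~\ref{app:example} gives a counterexample. The reason is that $\rho_n$
controls only vectors of size at least $1/n$. The martingale lemma
of~\cite{MKWBJ} has a lower bound of $1/n$ among its hypotheses, but their
theorem does not carry it over. Their proof bounds the noise at $\theta^*$ by
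$b_*$, and the late noise differences, to leading order, by
$L\sqrt\alpha\{\E\|W\|+\sigma\sqrt\ell\}/(\mu n)$. Suppose that both quantities
are at least $1/n$. Then $b_*+\eta\le3b_*$, and~\eqref{eq:original} gives
\[
\eta\J_2\sqrt{pn}
\le\frac{2\sqrt p}{\sqrt n}\cdot\frac{L\J_2\sqrt\alpha}{\mu}
\big\{\E\|W\|+\sigma\sqrt\ell\big\}
\le\frac{c}{\sqrt n}\big\{\E\|W\|+\sigma\sqrt p\big\}.
\]
By~\eqref{eq:small} below, this is absorbed by the leading term
of~\eqref{eq:main}. We then recover the original bound for $\rho_n$ as well.

\section{Proofs}\label{sec:proof}

Write $\mom X:=(\E\|X\|^p)^{1/p}$, with the absolute value as the norm for real
$X$. We run the algorithm up to time $N:=n+1$, and all sequences are indexed by
$t=1,\ldots,N$. By (A2) and (A3), the iterates up to time $N$ are bounded
random vectors. Every moment below is therefore finite.

\subsection{Proof of Theorem~\ref{thm:main}}

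\subsubsection{Step 1: Passing to moments}

Put $\theta_{-1}:=\theta_0$, and define martingale differences and their sums
by
\[
D_t:=t\,\eps_t(\theta_{t-1})-(t-1)\,\eps_t(\theta_{t-2}),\qquad
S_t:=\sum_{s\le t}D_s .
\]
We have $Bv_B=Bg(\theta_{B-1})+S_B$. For $t>B$, the update~\eqref{eq:alg} says
that $t\{v_t-g(\theta_{t-1})\}$ changes by $D_t$ at time $t$. Let $V_t:=tv_t$
for $t>B$, and $V_t:=0$ for $0\le t\le B$. Then
$t(\theta_t-\theta_{t-1})=\alpha V_t$ for all $t\ge0$, and
\begin{equation}\label{eq:identity}
V_t=t\,g(\theta_{t-1})+S_t\qquad\text{for }t>B.
\end{equation}
We track the defects, the rescaled steps, and a combination of the two:
\[
d_t:=\mom{g(\theta_{t-1})},\qquad x_t:=\mom{V_t},\qquad
r_t:=d_t+\alpha\mu\,x_{t-1}.
\]
Note that $r_t=d_t=d_1=\|g(\theta_0)\|$ for $t\le B+1$. The next lemma contains
all the probability that we need.

\begin{lemma}\label{lem:noise}
There is a universal constant $c_1$ such that, for every deterministic
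$w\in[0,1]^N$,
\[
\mom{\textstyle\sum_tw_tD_t}\le\nu\,|w|_2+\beta
+\frac{\lambda}{\sqrt\alpha}\,|wr|_2,
\]
where $\lambda:=c_1L\J_2\sqrt{p\alpha}/\mu$ and
\[
\nu:=c_1\big\{\E\|W\|+\sigma\sqrt{\log(1/\delta)}+\eta n\J_2\sqrt p\big\},
\qquad
\beta:=c_1(b_*+\eta)\big\{\J_1+\log(1/\delta)\big\}.
\]
\end{lemma}
\noindent We prove it in Section~\ref{sec:noise}. Take $c_0:=4c_1^2$, so that
$\lambda\le\frac12$ by~\eqref{eq:tuning}.

\subsubsection{Step 2: Bounding the steps by the defects}

For $t\ge B+2$, subtracting consecutive instances of~\eqref{eq:identity} gives
\begin{equation}\label{eq:recursion}
V_t=(1-\alpha)V_{t-1}+(t-1)\{\h(\theta_{t-1})-\h(\theta_{t-2})\}
+g(\theta_{t-1})+D_t .
\end{equation}
By (A1), the second term has norm at most $\alpha\gamma\|V_{t-1}\|$. Define the
filtered noise by $\xi_t:=0$ for $t\le B+1$, and
$\xi_t:=(1-\alpha)\xi_{t-1}+D_t$ afterwards. Put $y_t:=\mom{\xi_t}$ and
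$z_t:=\mom{V_t-\xi_t}$, so that $x_t\le y_t+z_t$. Then $z_t=0$ for $t\le B$ and
$z_{B+1}=x_{B+1}$. From~\eqref{eq:recursion} and Lemma~\ref{lem:noise},
respectively,
\begin{align*}
z_t&\le(1-\alpha\mu)z_{t-1}+\alpha\gamma\,y_{t-1}+d_t
&&\text{for }t\ge B+2,\\
y_t&\le\frac{\nu}{\sqrt\alpha}+\beta+\frac{\lambda}{\sqrt\alpha}
\Big(\sum_{s\le t}(1-\alpha)^{2(t-s)}r_s^2\Big)^{1/2}
&&\text{for all }t.
\end{align*}

Let $q\in\{2,\infty\}$. For $a\in(0,1]$, the sequence $((1-a)^j)_{j\ge0}$ has
$\ell^q$ norm at most $a^{-1/q}$, and convolution with it has norm at most
$1/a$ on each of $\ell^1$, $\ell^2$ and $\ell^\infty$. Unroll the first
inequality and apply these facts with $a=\alpha\mu$. In the second, apply the
convolution bound with $a=\alpha$ to $(r_s^2)$ in $\ell^{q/2}$. This gives
\begin{align*}
\alpha\mu|z|_q&\le(\alpha\mu)^{1-1/q}x_{B+1}+\alpha\gamma|y|_q+|d|_q,\\
\alpha|y|_q&\le N^{1/q}(\sqrt\alpha\,\nu+\alpha\beta)+\lambda|r|_q .
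\end{align*}
Set $F_q:=|d|_q+\alpha\mu|x|_q$, so that $|r|_q\le F_q$. Since $x\le y+z$ and
$\gamma+\mu=1$, adding the two bounds yields
\[
F_q\le2|d|_q+(\alpha\mu)^{1-1/q}x_{B+1}
+N^{1/q}(\sqrt\alpha\,\nu+\alpha\beta)+\lambda F_q .
\]
As $\lambda\le\frac12$, we conclude that
\begin{equation}\label{eq:gain}
F_q\le4|d|_q+2(\alpha\mu)^{1-1/q}x_{B+1}
+2N^{1/q}(\sqrt\alpha\,\nu+\alpha\beta).
\end{equation}

\subsubsection{Step 3: Closing the loop}

Let $m:=\max_{B<t\le N}t\,d_t$. Since $d_t$ is constant for $t\le B+1$, we have
$d_t\le m/\max\{t,B\}$ for every $t$. Hence
\[
|d|_\infty\le m/B\qquad\text{and}\qquad|d|_2\le m\sqrt{2/B}.
\]
In the other direction, apply Lemma~\ref{lem:noise} to $S_t$
in~\eqref{eq:identity} to get
\begin{equation}\label{eq:m}
m\le|x|_\infty+\nu\sqrt N+\beta+\frac{\lambda}{\sqrt\alpha}|r|_2
\le\frac{F_\infty}{\alpha\mu}+\frac{\lambda F_2}{\sqrt\alpha}
+\nu\sqrt N+\beta .
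\end{equation}
Now use~\eqref{eq:gain}, together with $\lambda\le\frac12$,
$\alpha B\ge\alpha\mu B\ge64$ and $1/(\mu\sqrt\alpha)\le\sqrt N$:
\begin{align*}
\frac{F_\infty}{\alpha\mu}
&\le\frac m{16}+2x_{B+1}+2\nu\sqrt N+\frac{2\beta}{\mu},\\
\frac{\lambda F_2}{\sqrt\alpha}
&\le\frac{3m}8+x_{B+1}+\nu\sqrt N+2\lambda\sqrt{\alpha N}\,\beta .
\end{align*}
For the first step of the algorithm, identity~\eqref{eq:identity} and
Lemma~\ref{lem:noise} give
\[
x_{B+1}\le(B+1)d_1+\nu\sqrt N+\beta
+\frac{\lambda\sqrt{B+1}}{\sqrt\alpha}\,d_1
\le2Bd_1+\nu\sqrt N+\beta .
\]
Substitute the last three bounds into~\eqref{eq:m}. The coefficient of $m$ on
the right is less than $\frac12$, so
\[
N\,\mom{g(\theta_n)}\le m
\le12Bd_1+14\nu\sqrt N+\frac{12\beta}{\mu}+4\lambda\sqrt{\alpha N}\,\beta .
\]
By Markov's inequality, $\|g(\theta_n)\|\le e\,\mom{g(\theta_n)}$ with
probability at least $1-e^{-p}\ge1-\delta$. Dividing by $N$ and inserting the
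values of $\nu$, $\beta$ and $\lambda$ gives~\eqref{eq:main}. \qed

\subsection{Proof of Lemma~\ref{lem:noise}}\label{sec:noise}

Write $D_t=\eps_t(\theta^*)+R_t$, where
\[
R_t:=\{\eps_t(\theta_{t-1})-\eps_t(\theta^*)\}
+(t-1)\{\eps_t(\theta_{t-1})-\eps_t(\theta_{t-2})\}.
\]
The vectors $\eps_t(\theta^*)$ are i.i.d. By~\eqref{eq:compatible}, they
satisfy Lemma~\ref{lem:iid} of Appendix~\ref{app:moments} with $b=b_*+\eta$.
Thus
\[
\mom{\textstyle\sum_tw_t\eps_t(\theta^*)}
\le c\,|w|_2\big\{\E\|W\|+\sigma\sqrt{\log(1/\delta)}\big\}
+c\,(b_*+\eta)\big\{\J_1+\log(1/\delta)\big\}.
\]
The vectors $R_t$ are bounded martingale differences. Because $\eps_t$ is
$2L$-Lipschitz, inequalities~\eqref{eq:errorbound} and~\eqref{eq:compatible}
give $|\ip u{R_t}|\le A_t\,\rho(u)$ with
\[
A_t:=\frac{2L}{\mu}\big\{\|g(\theta_{t-1})\|+\alpha\mu\|V_{t-1}\|\big\}+t\eta,
\qquad\text{so that}\qquad
\mom{A_t}\le\frac{2L}{\mu}\,r_t+2n\eta .
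\]
Lemma~\ref{lem:mart} of Appendix~\ref{app:moments} now yields
\[
\mom{\textstyle\sum_tw_tR_t}
\le c\,\J_2\sqrt p\,\Big\{\frac L\mu|wr|_2+n\eta\,|w|_2\Big\}.
\]
Adding the two bounds proves the lemma. \qed

\section{Discussion}

The bootstrap in~\cite{MKWBJ} serves to supply deterministic bounds for the
martingale increments. A moment inequality accepts random bounds, so the
feedback can be absorbed directly. The proof also shows what each tuning
condition does. The stepsize condition absorbs the multiplicative noise in
Step~2. The burn-in condition absorbs the defects in Step~3. The sample size
condition makes the contribution $\nu/(\mu\sqrt\alpha)$ of the steps no larger
than $\nu\sqrt N$.

We have not revisited the results of~\cite{MKWBJ} on semi-norms, local
linearization or multi-step contractions. The sample size requirement
in~\eqref{eq:tuning} still scales as $(1-\gamma)^{-4}$, and we leave open their
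question of whether this is necessary.

\appendix

\section{Two moment inequalities in Banach spaces}\label{app:moments}

\subsection{Statement of the results}

Neither result involves the algorithm. As before, $p=2+\log(1/\delta)>2$.

\begin{lemma}\label{lem:iid}
Let $X_1,\ldots,X_N$ be i.i.d.\ and centered, with the covariance of $W$.
Suppose that almost surely $|\ip u{X_t}|\le b\,\rho(u)$ for all $u\in\V^*$.
Then, for $w\in[0,1]^N$,
\[
\mom{\textstyle\sum_tw_tX_t}
\le c\,|w|_2\big\{\E\|W\|+\sigma\sqrt{\log(1/\delta)}\big\}
+c\,b\big\{\J_1+\log(1/\delta)\big\}.
\]
\end{lemma}

\begin{lemma}\label{lem:mart}
Let $X_1,\ldots,X_N$ be bounded martingale differences in $\V$. Suppose that
almost surely $|\ip u{X_t}|\le A_t\,\rho(u)$ for all $u\in\V^*$, where the
$A_t\ge0$ are bounded random variables. Then
\[
\mom{\textstyle\sum_tX_t}
\le c\,\J_2\sqrt p\,\big(\textstyle\sum_t\mom{A_t}^2\big)^{1/2}.
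\]
\end{lemma}

Both proofs use the radius $\Delta:=\sup_{u\in\Gamma}\rho(u)\le1$ and the bounds
\begin{equation}\label{eq:small}
\Delta\le2\min\{\J_1,\J_2\}\qquad\text{and}\qquad\sigma\le2\,\E\|W\|.
\end{equation}
For the first, $\Gamma$ has the same $\rho$-diameter as its convex hull
$\ball^*$, namely $2\Delta$. Hence $\mathcal N(s)\ge2$ for $s<\Delta$. The
second follows from $\E|\ip uW|=\sqrt{2/\pi}\,(\E\ip uW^2)^{1/2}$.

\subsection{Proof of Lemma~\ref{lem:iid}}

We use three published facts about Talagrand's functionals $\gamma_1$ and
$\gamma_2$ on a finite set $T$.
\begin{enumerate}[label=(\roman*)]
\item \cite[Theorem 3.5]{Dir}: Let $D'$ and $D''$ be pseudo-metrics on $T$.
Suppose that a real process $(Z_u)_{u\in T}$ satisfies
\[
\Prob\big[|Z_u-Z_v|>s\,D'(u,v)+\sqrt s\,D''(u,v)\big]\le2e^{-s}
\qquad\text{for all }u,v\in T,\ s\ge0.
\]
Then
$\mom{\max_T|Z_u|}\le c\{\gamma_1(T,D')+\gamma_2(T,D'')+\max_T\mom{Z_u}\}$.
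\item \cite[Theorem 2.1.1]{Tal}: A centered Gaussian process $(G_u)_{u\in T}$
with canonical pseudo-metric $D_G$ satisfies
$\gamma_2(T,D_G)\le c\,\E\max_TG_u$.
\item \cite[Section 2]{Dir}: The functional $\gamma_1$ is at most $c$ times the
Dudley integral with exponent $q=1$.
\end{enumerate}

Put $Z_u:=\sum_tw_t\ip u{X_t}$ and $G_u:=\ip uW$. Bernstein's
inequality~\cite[Theorem 2.10]{BLM} gives
\[
\Prob\Big[|Z_u|>s\,b\,\rho(u)+|w|_2\sqrt{2s\,\E G_u^2}\Big]\le2e^{-s}
\qquad\text{for all }u\in\V^*,\ s\ge0.
\]
Integrating this bound shows that $\mom{Z_u}\le c\{|w|_2\sigma\sqrt p+b\Delta p\}$
for $u\in\Gamma$. Since $Z$ is linear in $u$, the same bound verifies the
hypothesis of (i) with $D'(u,v)=b\rho(u-v)$ and $D''=\sqrt2\,|w|_2D_G$. For
every finite $T\subseteq\Gamma$, facts (i)--(iii) therefore give
\[
\mom{\max_T|Z_u|}\le c\,|w|_2\{\E\|W\|+\sigma\sqrt p\}+c\,b\{\J_1+\Delta p\}.
\]
As $\V$ is separable, the norm is the supremum over a countable subset of
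$\Gamma$. Let $T$ increase to this subset, and use~\eqref{eq:small} to replace
$p$ by $\log(1/\delta)$. \qed

\subsection{Proof of Lemma~\ref{lem:mart}}

\paragraph{A maximum of finitely many martingales:}
We first show that bounded martingale differences $\zeta_t\in\R^k$ satisfy
\begin{equation}\label{eq:finite}
\mom{\,|\textstyle\sum_t\zeta_t|_\infty}^2
\le e^2(p+\log k)\sum_t\mom{\,|\zeta_t|_\infty}^2 .
\end{equation}
Let $q:=p+\log k$. The function $\phi(y):=|y|_q^p=(\sum_i|y_i|^q)^{p/q}$ is
$C^2$ on $\R^k$, because $q\ge p>2$. Concavity of $s\mapsto s^{p/q}$ and
H\"older's inequality give
\[
\nabla^2\phi(y)[\zeta,\zeta]
\le p(q-1)\,|y|_q^{p-q}\sum_i|y_i|^{q-2}\zeta_i^2
\le pq\,|y|_q^{p-2}|\zeta|_q^2 .
\]
Fix $t$ and $\kappa>0$, and let
$f(a):=\kappa+\E\phi(\sum_{s<t}\zeta_s+a\zeta_t)$. The martingale property
gives $f'(0)=0$. H\"older's inequality gives
$f''\le pq\,f^{1-2/p}\mom{\,|\zeta_t|_q}^2$. Since $s\mapsto s^{2/p}$ is
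concave,
\[
(f^{2/p})''\le\tfrac2p\,f^{2/p-1}f''\le2q\,\mom{\,|\zeta_t|_q}^2,
\qquad\text{so}\qquad
f(1)^{2/p}\le f(0)^{2/p}+q\,\mom{\,|\zeta_t|_q}^2 .
\]
Let $\kappa\to0$ and sum over $t$. Then~\eqref{eq:finite} follows from
$|y|_\infty\le|y|_q\le e|y|_\infty$.

\paragraph{Chaining:}
Put $M:=\sum_tX_t$. If $\Delta=0$, then $M=0$, so assume $\Delta>0$. Let
$s_j:=2^{-j}\Delta$. For $u\in\Gamma$, set $\pi_0(u):=0$, and for $j\ge1$ let
$\pi_j(u)$ be a nearest point in a minimal $s_j$-net of $\Gamma$. The set
$U_j:=\{\pi_j(u)-\pi_{j-1}(u):u\in\Gamma\}$ has at most $\mathcal N(s_j)^2$
elements, and $\rho\le3s_j$ on it. Since
$|\ip{u-\pi_j(u)}M|\le s_j\sum_tA_t\to0$, we have
\[
\|M\|\le\sum_{j\ge1}\max_{u\in U_j}|\ip uM| .
\]
Apply~\eqref{eq:finite} at each level to $\zeta_t=(\ip u{X_t})_{u\in U_j}$, for
which $|\zeta_t|_\infty\le3s_jA_t$. We obtain
\[
\mom M\le3e\,\big(\textstyle\sum_t\mom{A_t}^2\big)^{1/2}
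\displaystyle\sum_{j\ge1}s_j\sqrt{p+2\log\mathcal N(s_j)} .
\]
The last sum is at most $\Delta\sqrt p+2\sqrt2\,\J_2$, which is at most
$c\,\J_2\sqrt p$ by~\eqref{eq:small}. \qed

\section{Comments on the pseudo-metric $\rho_n$}\label{app:example}

We show that with $\rho=\rho_n$ and the tuning~\eqref{eq:original}, the
bound~\eqref{eq:main} can fail if $\eta$ is replaced by zero. This remains so
with $\ell$ in place of $\sqrt p$, which is the form stated in~\cite{MKWBJ}.

Take $\V=(\R^k,|\cdot|_\infty)$, with $\Gamma$ the signed coordinate vectors.
Let $\h\equiv0$, and let $\Hs_t$ be a constant map whose value has independent
coordinates. Each coordinate equals $b_*$ with probability $\tau$, equals
$-b_*$ with probability $\tau$, and is zero otherwise. Choose
\[
\Omega=[-b_*,b_*]^k,\quad k=\lceil\tau^{-n}\rceil,\quad\theta_0=0,\quad
\gamma=\tfrac34,\quad L=1,\quad\alpha=\delta=\tfrac12 .
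\]
With probability at least $1-1/e>\delta$, some coordinate equals $b_*$ in all
$n$ samples. In that coordinate, identity~\eqref{eq:identity} gives
$\theta_t=(\theta_{t-1}+b_*)/2$ for $B<t\le n$. The defect of $\theta_n$ is
then at least $b_*/2$.

On the other hand, $\E\|W\|\le2b_*\sqrt{\tau\log(2k)}$ and
$\sigma=b_*\sqrt{2\tau}$. For $b_*\le1/n$, we have $\rho_n=nb_*|\cdot|_1$, so
$\J_1$ and $\J_2$ tend to zero as $b_*\to0$. In particular,
\eqref{eq:original} holds for large $n$ and small $b_*$. Let $b_*\to0$ and then
$\tau\to0$. Since $\tau\log(2k)\to0$, the claimed bound divided by $b_*$ tends
to $4c\log(2)/n$. This is less than $\frac12$ for large $n$, so the claim
fails.

\end{document}
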